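\documentclass[a4paper, prd, twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\d{{\mathrm{d}}}
\def\E{{\mathbb{E}}}
\def\D{{\mathcal{D}}}
\def\Var{{\mathrm{Var}}}
\def\beq{\begin{equation}}\def\eeq{\end{equation}}

\begin{document}

\title{Black hole spectroscopy below the detection threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forecasts for black hole spectroscopy count the mergers in which a subdominant ringdown mode can be detected and resolved. We show that a catalog can test the no-hair theorem when no event meets either condition. For two-mode ringdowns in Gaussian noise we construct a statistic, quartic in the data, whose mean is known exactly at every signal-to-noise ratio (SNR). It measures deviations from the Kerr spectrum without priors on masses, spins, amplitudes or phases. Within the model, its only systematic error is the freely chosen tolerance of a fit to the Kerr frequencies. Down to that tolerance its precision is optimal up to a constant, even when both modes have SNR below one. In white noise and with a loud dominant mode, it recovers about 99\% of the information on the $(3,3)$ frequency that any ringdown-only method can guarantee. For sources uniform in Euclidean volume, 72\% of this information comes from subdominant modes with SNR below 3.
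\end{abstract}

\maketitle

\section{Introduction}

A black hole (BH) formed in a binary merger relaxes by radiating quasinormal modes (QNMs). In general relativity (GR) their complex frequencies $\Omega_{\ell mn}$ depend only on the mass and spin of the remnant. One mode fixes these two numbers, and a second mode tests the no-hair theorem~\cite{Dreyer,BCW}.

Two requirements are usually placed on such a test: the second mode must be detected, and its frequency must be resolved. Cabero \emph{et al.}~\cite{Cabero} applied them to simulated populations with free mode phases. For a uniform mass-ratio distribution they found that a subdominant frequency is constrained to $\pm20\%$ in $0.27$ events per year with A+, and in $1.34$ with Voyager. Later forecasts cover more detectors, modes and populations, but also count events above a threshold~\cite{Ota,Bhagwat,Redondo}. The most recent adopts a fiducial mode signal-to-noise ratio (SNR) of about 3, with the remnant parameters taken as known~\cite{Redondo}. Even in the very loud event GW250114, a full-signal analysis constrains the $(4,4,0)$ frequency only to tens of percent~\cite{GW250114}.

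Weak events can matter in aggregate~\cite{Essick}, and there are several ways of combining them. Coherent stacking~\cite{Yang} and full-waveform tests~\cite{Brito} take the mode phases from GR. Products of Bayes factors~\cite{Meidam} and hierarchical analyses~\cite{Isi} need a prior or a population model for the parameters of each event. Errors in that model need not average out, because every event brings new unknowns~\cite{NeymanScott}. Kyutoku~\cite{Kyutoku} recently showed that biases of order $\mathrm{SNR}^{-2}$ can produce a false violation of the Kerr hypothesis from about 100 ringdowns with SNR 10, and proposed ways to cancel their leading terms. Below the detection threshold an expansion in inverse SNR is no longer available.

In this paper we keep the two-mode model of Ref.~\cite{Cabero}, with unknown remnant, amplitudes and phases, and remove both requirements. We obtain three results.
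\begin{enumerate}
\item There is an estimating equation for the deviation from Kerr that has no noise bias at any SNR and needs no population model.
\item Its error decreases at the best possible rate, for all SNRs of the two modes, until it reaches the tolerance of the fit to the Kerr spectrum.
\item In white noise and with a loud dominant mode, we find the best guaranteed precision to within about one percent. This replaces the rate of resolvable events by a closed-form rate of information.
\end{enumerate}

The tools have earlier sources. Prony methods were applied to ringdowns in Ref.~\cite{Prony}, and higher-order statistics to damped sinusoids in Ref.~\cite{Nikias}. Removing noise bias with Hermite polynomials is the basis of adjusted least squares~\cite{Usevich}. The factors $B_k$ below are the rational filters of Ma \emph{et al.}~\cite{Ma}. Our lower bound uses moment matching, as in multireference alignment~\cite{Bandeira}. To our knowledge, the kernel that encodes the Kerr relation and the three results above are new.

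Section~\ref{sec:framework} defines the ringdown model and the statistic, and Sec.~\ref{sec:populations} the populations. Section~\ref{sec:results} presents the results and their consequences for detection rates. We conclude in Sec.~\ref{sec:conclusions}. The longer proofs are in the Appendix.

\section{Statistical framework}
\label{sec:framework}

\subsection{The ringdown model}

For $t\ge0$ the data are $d=h_1+h_2+n$, where
\beq
h_k(t)=c_ke^{\lambda_kt}+\bar c_ke^{\bar\lambda_kt},\qquad
\lambda_k=i\Omega_k=-\gamma_k+i\omega_k .
\eeq
Mode 1 is the dominant mode, and $\gamma_k=1/\tau_k$. The stream $d$ may be one detector or a fixed linear combination of time-shifted detectors. Distance, orientation, sky location and start time enter only through the complex amplitudes $c_k$, which are arbitrary.

The noise $n$ is stationary and Gaussian with zero mean. Its two-sided spectral density $S$ is known and lies between two positive constants. White noise means $S=1$. We define the nominal SNR of a mode by
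\beq
r_k=|c_k|/\sqrt{\gamma_k}.
\eeq
In white noise $r_k^2$ is the phase average of the squared optimal SNR. In colored noise the two agree up to constants.

Let $\Lambda(\lambda_1)$ be the Kerr value of $\lambda_2$ for the BH whose dominant exponent is $\lambda_1$. We work in a range where $\Lambda$ is single valued and smooth. Rescaling the mass gives $\Lambda(s\lambda_1)=s\Lambda(\lambda_1)$ for $s>0$. The deviation from Kerr is
\beq
\label{eq:delta}
\delta(\lambda_1,\lambda_2)=\frac12\left(\frac{|\lambda_2|^2}{|\Lambda(\lambda_1)|^2}-1\right).
\eeq
To first order it equals $(4Q^2\delta f-\delta\tau)/(4Q^2+1)$, where $Q=\omega_2/2\gamma_2$ and $\delta f,\delta\tau$ are the fractional shifts of the second mode. For the $(3,3,0)$ mode $Q\simeq4.5$, so $\delta$ is the frequency shift of Ref.~\cite{Cabero} with a one percent admixture of $\delta\tau$.

The pair $(\lambda_1,\lambda_2)$ lies in a compact set $\D$ on which $\gamma_k,\omega_k>0$. We require that $\D$ never contain both a pair and its reverse, so that the modes can be labeled. This allows angular modes as well as overtones. The filters are tuned to a \emph{design pair} $(\mu_1,\mu_2)$ in the interior of $\D$, with $\mu_2=\Lambda(\mu_1)$ and $\lambda_2\ne\mu_1$ throughout $\D$. The design need not equal the true pair.

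\subsection{The quartic statistic}

A \emph{filter} is a real rational function $F(x)$ that vanishes at infinity and has all its poles in $\mathrm{Re}\,x>0$. It can be written as $F(x)=\int_0^\infty\phi_F(t)e^{xt}\d t$, and its output is
\beq
y[F]=\int_0^\infty\phi_F(t)\,d(t)\,\d t .
\eeq
The mean output is $\sum_k[c_kF(\lambda_k)+\bar c_kF(\bar\lambda_k)]$. Two outputs have covariance $\int S(\nu)F(i\nu)F'(-i\nu)\,\d\nu/2\pi$.

A \emph{kernel} is a finite sum
\beq
K(x_1,\dots,x_4)=\sum k_{abcd}F_a(x_1)F_b(x_2)F_c(x_3)F_d(x_4),
\eeq
with linearly independent filters $F_a$ and a real symmetric tensor $k$. Writing $y_a=y[F_a]$, with covariance $C_{ab}$, we associate with it the statistic
\beq
T_K=\sum k_{abcd}\left(y_ay_by_cy_d-6C_{ab}y_cy_d+3C_{ab}C_{cd}\right).
\eeq
This is the Wick-ordered form of $k(y,y,y,y)$. Let $\Delta=\prod_{i<j}(x_i-x_j)$.

\begin{lemma}
\label{lem:mean}
If $K$ is divisible by $\Delta$, then for all amplitudes and exponents
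\beq
\E\,T_K=24\,|c_1c_2|^2\,K(\lambda_1,\bar\lambda_1,\lambda_2,\bar\lambda_2).
\eeq
\end{lemma}

\emph{Proof.} The mean of a Wick product of Gaussian variables is the product of their means. Hence $\E\,T_K$ is a sum over all ways of assigning one of $\lambda_1,\bar\lambda_1,\lambda_2,\bar\lambda_2$ to each argument of $K$, weighted by the corresponding amplitudes. Terms with a repeated exponent vanish. The remaining 24 terms are equal by symmetry. $\square$

The phases have dropped out, and the amplitudes appear only in a nonnegative factor.

\subsection{The Kerr relation as a kernel}

Define
\begin{gather}
\pi_k(x)=(x-\mu_k)(x-\bar\mu_k),\qquad B_k(x)=\frac{\pi_k(x)}{\pi_k(-x)},\nonumber\\
f(x)=\left[\pi_1(-x)\pi_2(-x)\right]^{-2}.
\end{gather}
We use the two kernels
\beq
K_V=\Delta^2\prod_{i=1}^4f(x_i),\qquad K_U=K_VP ,
\eeq
and call their statistics $V$ and $U$. Since $K_V$ decays as $x_i^{-2}$, the symmetric function $P$ may grow linearly in each variable. We write $P(\lambda)$ for its value at $(\lambda_1,\bar\lambda_1,\lambda_2,\bar\lambda_2)$.

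\begin{lemma}
\label{lem:fit}
For every $\eta>0$ there is a $P$ such that $K_U$ is a kernel divisible by $\Delta$, $|P(\lambda)-\delta(\lambda)|<\eta$ on $\D$, and
\beq
\label{eq:slice}
P(\mu_1,\bar\mu_1,x,y)=\tfrac12\left(xy/|\mu_2|^2-1\right).
\eeq
\end{lemma}

\emph{Proof.} Take $P=P_0+ZR$, with
\beq
P_0=\frac12\left(\frac{x_1x_2x_3x_4}{|\mu_1\mu_2|^2}-1\right),\qquad Z=\prod_iB_1(x_i).
\eeq
Here $R$ is a real symmetric polynomial in the variables $1/(s-x_i)$, for a fixed $s>0$. Then $K_U$ is a kernel divisible by $\Delta$, and Eq.~\eqref{eq:slice} holds because $B_1(\mu_1)=0$.

On $\D$ we have $Z=|B_1(\lambda_1)B_1(\lambda_2)|^2\in[0,1]$. It vanishes only where $\lambda_1=\mu_1$, and there $\delta=P_0$. By compactness, $Z(\delta-P_0)/(Z+\epsilon)$ tends uniformly to $\delta-P_0$ as $\epsilon\to0^+$.

The allowed $R$ form an algebra of real functions on $\D$ that contains the constants. It separates points, because symmetric polynomials determine the set of four exponents, and this set determines the ordered pair. By the Stone--Weierstrass theorem, $R$ can approximate $(\delta-P_0)/(Z+\epsilon)$ uniformly. $\square$

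The tolerance $\eta$ plays the role of the error in the usual fitting formulae for QNM frequencies~\cite{BCW}. It does not depend on the SNR. If Eq.~\eqref{eq:slice} is dropped, $P=R$ approximates any continuous function on $\D$, including $\delta f$ or $\delta\tau$.

The construction is simple at low order. With $y_j=y[x^jf]$, the statistic $V$ is 24 times the Wick-ordered determinant of the Hankel matrix $(y_{j+k})_{j,k=0}^3$. For $P$ one may take $P_0$ plus a real combination of $\prod_i(\mu_1-x_i)$ and $\prod_i(\bar\mu_1-x_i)$. The two coefficients can match the linear dependence of $\delta$ on $\lambda_1-\mu_1$. The fit error is then quadratic in the distance from the design, and only the eight outputs $y_0,\dots,y_7$ are needed.

\section{Populations}
\label{sec:populations}

We consider $N$ events with independent noise. Each may have its own design, domain $\D$ and weight $w_i\ge0$. These choices, the start time and the selection of events must be independent of the noise in the analyzed segment. In white noise they may be based on all data before $t=0$. In colored noise the earlier data can be used after subtracting the linear regression of their noise on the segment. No phase is taken from them.

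Our three results use increasingly specific populations.

(i) For the validity of the test, the events are an arbitrary list. Amplitudes may be correlated with masses and spins in any way, and $\delta$ may differ between events.

(ii) For the number of events required, we fix one design and $0<\rho_2\le\rho_1$. The class $\mathcal P(\rho_1,\rho_2)$ contains all distributions of events in $\D$ with a common value of $\delta$ and
\beq
\tfrac12\rho_1\le r_1\le2\rho_1,\qquad r_2\le2\rho_2,\qquad
\langle r_2^2\rangle\ge\tfrac14\rho_2^2 .
\eeq
Angle brackets denote a population average. Some events may lack the second mode, as equal-mass nonspinning binaries lack the $(3,3)$ mode.

(iii) For the rates, the subdominant phase is uniform, as in Ref.~\cite{Cabero}. The sources are uniform in Euclidean volume, so the number above a given SNR falls as its inverse cube~\cite{Schutz}.

\section{Analysis and results}
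\label{sec:results}

\subsection{Testing GR with unresolved modes}

We estimate the deviation by
\beq
\label{eq:estimator}
\hat\delta=\frac{\sum_iw_iU_i}{\sum_iw_iV_i},
\eeq
which is the root of $\sum_ig_i(x)$ with $g_i(x)=w_i(U_i-xV_i)$.

\begin{theorem}
\label{thm:mean}
For every event and at every SNR, $\E V=W$ and $\E U=WP(\lambda)$, where
\begin{multline}
\label{eq:W}
W=384\,|c_1c_2|^2\,\omega_1^2\omega_2^2\,|f(\lambda_1)f(\lambda_2)|^2\\
\times|\lambda_1-\lambda_2|^4\,|\lambda_1-\bar\lambda_2|^4 .
\end{multline}
Suppose that $\sum_iw_iW_i>0$, and let $\delta_*$ be the average of the $P_i$ with weights $w_iW_i$. Then $\sum_ig_i(\delta_*)$ has mean exactly zero, and $\delta_*$ is within $\eta$ of the same average of the true deviations.

If also $\max_i\E g_i^2/\sum_i\E g_i^2\to0$ at $x=\delta_*$ as $N\to\infty$, the set
\beq
\label{eq:interval}
\Big\{x:\ \Big(\sum_ig_i(x)\Big)^2\le z^2\sum_ig_i(x)^2\Big\}
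\eeq
contains $\delta_*$ with asymptotic probability at least that of a standard normal variable lying in $[-z,z]$.
\end{theorem}

\emph{Proof.} The first part follows from Lemmas~\ref{lem:mean} and~\ref{lem:fit} on evaluating $\Delta^2$.

For the second part, put $s^2=\sum_i\E g_i^2$. A polynomial $g$ of degree at most four in Gaussian variables obeys the hypercontractive inequality $\E g^4\le9^4(\E g^2)^2$~\cite{Janson}. Therefore $s^{-4}\sum_i\E g_i^4\to0$, and the same holds for the centered variables. Chebyshev's inequality gives $\sum_ig_i^2/s^2\to1$ in probability. The sum $\sum_ig_i/s$ has mean zero and variance at most one. By Lyapunov's theorem, each of its subsequential limits is a centered Gaussian with variance at most one. $\square$

If all events share one deviation, the weighted average is that deviation. A poor design or poor weights can therefore widen the interval~\eqref{eq:interval}, but cannot move $\delta_*$ by more than $\eta$ from the truth. Events without a second mode have $W=0$ and contribute only noise. The finite-SNR terms of the kind found in Ref.~\cite{Kyutoku} are absent from the estimating equation at every order.

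\subsection{Number of events required}

\begin{theorem}
\label{thm:minimax}
Let
\beq
\label{eq:Istar}
I_*=\frac{\rho_1^4\,\rho_2^4}{(1+\rho_1^2)^2(1+\rho_2^2)} .
\eeq
There are positive constants $C$ and $c$, independent of $N$, $\rho_1$ and $\rho_2$, with the following properties.

(a) If $N\ge C$ and $NI_*\ge C$, then for every population in $\mathcal P(\rho_1,\rho_2)$ the estimator~\eqref{eq:estimator} with unit weights satisfies
\beq
|\hat\delta-\delta|\le\eta+C(NI_*)^{-1/2}
\eeq
with probability at least $0.9$.

(b) If $NI_*\ge1$, every estimator based on the ringdown data errs by at least $c(NI_*)^{-1/2}$, with probability at least $3/8$, for some population in $\mathcal P(\rho_1,\rho_2)$.
\end{theorem}

The constants depend on $\D$, the design and the bounds on $S$, and $C$ also depends on $\eta$. The proof is in Appendix~\ref{app:minimax}.

There are three regimes. When both modes are loud, $I_*\sim\rho_2^2$, as a Fisher analysis would give. When only the dominant mode is loud, $I_*\sim\rho_2^4$, which is the scaling of incoherent stacking~\cite{Yang}. When neither is loud, $I_*\sim\rho_1^4\rho_2^4$. Part (b) shows that each loss is unavoidable for an unknown population.

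There is no threshold in either SNR. Letting $\eta$ decrease slowly enough with $N$ gives an estimator that converges to $\delta$ itself, however faint the two modes are.

\subsection{Rates of information}

To make forecasts we need the constant in front of $I_*$. Consider Kerr events in white noise, with exponents equal to the design pair. Let $c_2$ have a uniform phase and a finite fourth moment, and define
\beq
\label{eq:rho}
\rho^2=|B_1(\mu_2)|^4\,\langle r_2^2\rangle .
\eeq
This is the mean squared SNR left in the second mode after the amplitude, phase, frequency and damping time of the dominant mode are fitted.

The information per event of the estimator is $I=\langle W\rangle^2/\langle\E U^2\rangle$. With weights $w=\langle W\rangle/\langle\E U^2\rangle$, the large-$N$ variance of Eq.~\eqref{eq:estimator} is $1/\sum_iI_i$.

\begin{theorem}
\label{thm:sharp}
For every $\eta>0$, as $r_1\to\infty$,
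\beq
\label{eq:I}
I\to e_Q\,\frac{Q^2\rho^4}{\rho^2+2},\qquad e_Q=\frac{4Q^2}{4Q^2+1}.
\eeq
Conversely, for each $\rho$ there is a family of populations, labeled by $\delta$, whose data converge in total variation as $r_1\to\infty$ to a model with Fisher information at most $Q^2\rho^4/(\rho^2+2)$ at $\delta=0$.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. No expansion in $1/Q$ or $1/\rho$ is involved. Over all amplitude distributions with a given $\rho$, no ringdown-only method can guarantee more than $1/e_Q$ times our information. For the $(3,3,0)$ mode, $e_Q\simeq0.99$. Methods that assume the GR phases use more input and are not subject to this bound.

Now let events with expected SNR above $\rho$ occur at the rate $\mathcal R\rho^{-3}$. Integrating Eq.~\eqref{eq:I} against $3\mathcal R\rho^{-4}\d\rho$, we find that events with $\rho\ge\rho_0$ supply information at the mean rate
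\beq
\label{eq:rate}
\dot J(\rho_0)=\frac{3}{\sqrt2}\,e_QQ^2\,\mathcal R\,\arctan\frac{\sqrt2}{\rho_0}.
\eeq
After a long time $T$ the standard error on $\delta$ is $(\dot JT)^{-1/2}$. The total rate is finite,
\beq
\dot J(0)=\frac{3\pi}{2\sqrt2}\,e_QQ^2\,\mathcal R .
\eeq
Events with $\rho\ge3$ carry only 28\% of it. Compared with combining those events alone, the observing time needed for a given precision is shorter by a factor of $2.2$ for $\rho_0=1$, and by $3.6$ as $\rho_0\to0$.

\begin{table}[t]
\begin{tabular}{| c | c | c | c | c | c |}
\hline
Network & $\beta_q$ & $\mathcal R_{\rm det}$ (yr$^{-1}$) & $N_{\rho\ge3}$ & $N_{\rho\ge1}$ & Error on $\delta$\\
\hline
A+ & 0 & 0.46 & 0.5 & 14 & $\pm7\%$\\
\hline
Voyager & 6.7 & 0.30 & 0.3 & 9 & $\pm8\%$\\
\hline
Voyager & 0 & 2.63 & 3 & 81 & $\pm3\%$\\
\hline
\end{tabular}
\caption{Equation~\eqref{eq:rate} with $\rho_0=1$, evaluated for five years of observation. The mass-ratio exponent $\beta_q$ and the rate $\mathcal R_{\rm det}$ of events with Bayes factor above $3.2$ are from Ref.~\cite{Cabero}. The last three columns give the expected numbers of events and the 90\% half-width $1.645(\dot JT)^{-1/2}$. These are illustrative estimates under the approximations stated in the text.}
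\label{table:rates}
\end{table}

Table~\ref{table:rates} applies this to the populations of Ref.~\cite{Cabero}. The detections counted there are a subset of the events with subdominant SNR above $2.5$, so we conservatively set
\beq
\mathcal R=2.5^3\,|B_1(\mu_2)|^6\,\mathcal R_{\rm det}.
\eeq
We treat every subdominant mode as the $(3,3,0)$ mode of a remnant with spin $0.6$. Then $M\Omega_1\simeq0.494+0.084i$ and $M\Omega_2\simeq0.786+0.087i$~\cite{BCW}. This gives $|B_1(\mu_2)|^2\simeq0.73$, $Q\simeq4.5$ and $\dot J(1)\simeq255\,\mathcal R_{\rm det}$.

Unlike the theorems, the table rests on approximations. It treats the network as one stream with white noise, extrapolates the Euclidean law to $\rho=1$, and uses the limit $r_1\to\infty$. It also uses the mean information, which exceeds that of a typical small catalog. We keep the merger rate of Ref.~\cite{Cabero} for comparison, although recent estimates of the local rate are lower. The errors scale as its inverse square root.

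\section{Conclusions}
\label{sec:conclusions}

We have shown that detecting and resolving a second mode in individual events is not necessary for BH spectroscopy. A quartic statistic tests the Kerr relation on a catalog without a population model and without noise bias. It attains the optimal scaling with the number of events and with both SNRs. With a loud dominant mode in white noise, it is also within about one percent of the optimal information. In that limit most of the information lies in events that threshold forecasts discard.

The results assume two modes and Gaussian noise of known spectrum. Unmodeled modes, an early start time or an error in the noise spectrum would bias the test, and we have not bounded these effects. Lemma~\ref{lem:mean} extends to $n$ modes with a kernel in $2n$ variables, but our optimality results are for two. The constant in Theorem~\ref{thm:minimax}(a) may grow as $\eta$ decreases. We have not tested the estimator on simulated or real data. Evaluating the exact variance~\eqref{eq:variance} with measured noise curves and realistic $r_1$ would turn Table~\ref{table:rates} into a detector-specific forecast.

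\appendix

\section{Proof of Theorem~\ref{thm:minimax}}
\label{app:minimax}

Here $C$ and $c$ denote constants that may change from line to line.

\emph{Variance.} Write the filter outputs as $y=m+n$, where $m=m_1+m_2$ is the contribution of the two modes and $|m_k|\le Cr_k$. Then
\beq
\label{eq:expansion}
T_K=\sum_{j=0}^4\binom4j\,k\big(m^{4-j},{:}n^j{:}\big),
\eeq
where colons denote Wick ordering. Terms of different order are uncorrelated, so
\beq
\label{eq:variance}
\Var\,T_K=\sum_{j=1}^4\binom4j^2j!\,\big\|k(m^{4-j},\cdot)\big\|^2 .
\eeq
The norm contracts the $j$ free indices with the noise covariance.

Among three exponents drawn from $\{\lambda_k,\bar\lambda_k\}$, two must coincide. For a kernel divisible by $\Delta$ this implies
\beq
\label{eq:cubic}
k(m_k,m_k,m_k,\cdot)=0,\qquad k=1,2 .
\eeq
The $j=1$ term of Eq.~\eqref{eq:variance} is therefore at most $C(r_1^2r_2+r_1r_2^2)^2$. The other terms are at most $C(1+r_1+r_2)^4$. For every event allowed in $\mathcal P(\rho_1,\rho_2)$,
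\beq
\label{eq:varbound}
\Var\,U+\Var\,V\le C(1+\rho_1^2)^2(1+\rho_2^2).
\eeq

\emph{Part (a).} By Eq.~\eqref{eq:W} and compactness, $W\le C\rho_1^2\rho_2^2$ and $\langle W\rangle\ge c\rho_1^2\rho_2^2$. Including the randomness of the events, the variance of $\sum_iV_i$ divided by its squared mean is at most $C/(NI_*)+C/N$. Under the hypotheses, Chebyshev's inequality gives $\sum_iV_i\ge cN\rho_1^2\rho_2^2$ with probability at least $0.95$.

Given the events, $\sum_i(U_i-\delta_*V_i)$ has mean zero, and its variance is at most $N$ times the bound~\eqref{eq:varbound}. (If all $W_i$ vanish, put $\delta_*=\delta$.) With probability at least $0.95$ its modulus is thus at most $C[N(1+\rho_1^2)^2(1+\rho_2^2)]^{1/2}$. Dividing the two bounds and using $|\delta_*-\delta|\le\eta$ proves (a).

\emph{Part (b).} For small $t>0$ we construct populations $A$ and $B$ with deviations $0$ and $t+t^2/2$, such that the Kullback--Leibler divergence per event is at most $Ct^2I_*$.

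Norms and inner products are now noise weighted. Suppose that both distributions of signals are symmetric under $h\to-h$ and have $\|h\|\le H$. Then
\beq
\label{eq:moments}
\mathrm{KL}\le e^{H^2/2}\sum_{k\ge1}\frac{1}{k!}\big\|\E_Ah^{\otimes k}-\E_Bh^{\otimes k}\big\|^2 .
\eeq
To see this, note that the density of the data relative to pure noise is the average of $L_h=\exp(\langle h,d\rangle-\|h\|^2/2)$. By symmetry it is at least $e^{-H^2/2}$. In pure noise $\E L_hL_{h'}=\exp\langle h,h'\rangle$. Expanding this exponential bounds the $\chi^2$ divergence, which is at least the Kullback--Leibler divergence.

Let $h_1,h_2$ have exponents $\mu_1,\mu_2$ and nominal SNRs $\rho_1,\rho_2$. Keeping the amplitudes fixed, let $h_1'$ have exponent $\mu_1/(1+t)$ and $h_2'$ have exponent $(1+t)\mu_2$. Then $\|h_k-h_k'\|\le Ct\rho_k$. There are three cases.

(i) If $\rho_2\ge1$, compare $h_1+h_2$ with $h_1+h_2'$. The divergence is $\|h_2-h_2'\|^2/2\le Ct^2\rho_2^2$.

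(ii) If $\rho_2<1\le\rho_1$, compare $h_1\pm h_2$ with $h_1\pm h_2'$, where the sign is random. Subtract the common $h_1$ from the data. Odd moments vanish, and the moments of even order $k\ge2$ differ by at most $C^kt\rho_2^2$. Equation~\eqref{eq:moments} gives $\mathrm{KL}\le Ct^2\rho_2^4$.

(iii) If $\rho_1<1$, let $A$ be an equal mixture of $\pm h_1\pm h_2$ and $\pm h_1'$, with independent random signs. Obtain $B$ by exchanging $h_1$ and $h_1'$. The single-mode events have $c_2=0$, so they can be assigned the common deviation. The moments of order $k$ differ by
\beq
\frac12\sum_j\binom kj\,\mathrm{Sym}\Big[\big(h_1^{\otimes j}-h_1'^{\otimes j}\big)\otimes h_2^{\otimes(k-j)}\Big],
\eeq
where $j$ and $k-j$ are even and at least 2. The term $j=k$ has canceled against the single-mode events. This difference has norm at most $C^kt\rho_1^2\rho_2^2$, so $\mathrm{KL}\le Ct^2\rho_1^4\rho_2^4$.

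In each case both populations belong to $\mathcal P(\rho_1,\rho_2)$ and $\mathrm{KL}\le Ct^2I_*$. Choose $t=c(NI_*)^{-1/2}$ with $c$ small enough that $N\,\mathrm{KL}\le1/8$. By Pinsker's inequality the two catalogs are within $1/4$ in total variation. Any estimator then errs by at least $t/2$, with probability at least $3/8$, under one of them. $\square$

\section{Proof of Theorem~\ref{thm:sharp}}
\label{app:sharp}

Write $\mu_2=-\gamma+i\omega$, $p=|\mu_2|^2$ and $D(x)=\pi_2(-x)=x^2-2\gamma x+p$. Define
\beq
u_1=\frac{2\sqrt\gamma\,x}{D(x)},\qquad u_2=\frac{2\sqrt{\gamma p}}{D(x)} .
\eeq
The filters $B_1^2B_2^nu_j$, with $n\ge0$ and $j=1,2$, are orthonormal in white noise. They form a Kautz basis~\cite{Kautz} of the orthogonal complement of the four-dimensional space $\mathcal T$ of signals $(\beta+\beta't)e^{\mu_1t}+\mathrm{c.c.}$ We denote the outputs for $n=0$ by $z_j$ and those for $n=1$ by $v_j$.

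At the design pair, $v$ has mean zero and $z$ has mean
\beq
a_j=2\,\mathrm{Re}\left[c_2B_1(\mu_2)^2u_j(\mu_2)\right].
\eeq
Since $D(\mu_2)=-4\gamma\mu_2$, we have
\beq
\label{eq:u}
|u_j(\mu_2)|^2=\frac1{4\gamma},\qquad
u_1(\mu_2)\overline{u_2(\mu_2)}=\frac{\mu_2}{4\gamma\sqrt p}.
\eeq
A uniform phase then gives
\beq
\Sigma=\langle aa^T\rangle=\frac{\rho^2}{2}\begin{pmatrix}1&-b\\-b&1\end{pmatrix},\qquad b=\frac{\gamma}{\sqrt p},
\eeq
and $1-b^2=\omega^2/p=e_Q$.

\emph{Information of the estimator.} Expand $U$ in powers of $m_1$, as in Eq.~\eqref{eq:expansion}. The quartic and cubic terms vanish by Eq.~\eqref{eq:cubic}. The linear and constant terms are $O(r_1)$ in root mean square. The quadratic term is the Wick-ordered quadratic form with kernel $12|c_1|^2K_U(\mu_1,\bar\mu_1,x,y)$.

Put
\beq
q(x,y)=\frac{(x-y)^2B_1(x)^2B_1(y)^2}{D(x)^2D(y)^2}
\eeq
and $\kappa=4(\mathrm{Im}\,\mu_1)^2|f(\mu_1)|^2$. From the definition of $K_V$ and Eq.~\eqref{eq:slice},
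\begin{align}
K_V(\mu_1,\bar\mu_1,x,y)&=-\kappa\,q(x,y),\nonumber\\
K_U(\mu_1,\bar\mu_1,x,y)&=-\kappa\,q(x,y)\,\frac{xy-p}{2p}.
\end{align}
Direct calculation gives
\begin{align}
B_2(x)-B_2(y)&=\frac{4\gamma(x-y)(p-xy)}{D(x)D(y)},\nonumber\\
u_1(x)u_2(y)-u_2(x)u_1(y)&=\frac{4\gamma\sqrt p\,(x-y)}{D(x)D(y)}.
\end{align}
Hence $X=z_2v_1-z_1v_2$ has the symmetrized kernel $-8\gamma^2\sqrt p\,(xy-p)\,q(x,y)$. It is already Wick ordered, because $z$ and $v$ have independent noise. We conclude that $U/A_1\to X$ in mean square, with
\beq
A_1=\frac{3\kappa|c_1|^2}{4\gamma^2p^{3/2}} .
\eeq
Since $v$ has mean zero and unit covariance, $\langle\E X^2\rangle=\langle\E|z|^2\rangle=\rho^2+2$.

Next, $q(\mu_2,\bar\mu_2)=-\omega^2|B_1(\mu_2)|^4/(64\gamma^4p^2)$. Lemma~\ref{lem:mean} gives $W=-24\kappa|c_1c_2|^2q(\mu_2,\bar\mu_2)$, so
\beq
\frac{\langle W\rangle}{A_1}=\frac{\rho^2\omega^2}{2\gamma\sqrt p}=\sqrt{e_Q}\,Q\rho^2 .
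\eeq
This proves Eq.~\eqref{eq:I}.

The argument is continuous in the true exponents and in the design, and one $R$ in Lemma~\ref{lem:fit} serves for a neighborhood of designs. The same limit therefore holds if the design is estimated from the inspiral with an error that tends to zero.

\emph{Converse.} Let the second mode have exponent $(1+\epsilon)\mu_2$, so that $\delta=\epsilon+\epsilon^2/2$. Draw $a$ from the centered Gaussian with covariance $\Sigma$. For each $\epsilon$, choose $c_2$ so that the second mode contributes exactly $a$ to $z$. At $\epsilon=0$ this makes $c_2$ a circular Gaussian variable satisfying Eq.~\eqref{eq:rho}.

Let $(\beta+\beta't)e^{\mu_1t}+\mathrm{c.c.}$ be the projection of this mode on $\mathcal T$. For a large fixed number $c_0$, choose
\beq
c_1=c_0-\beta,\qquad\lambda_1=\mu_1-\beta'/c_0 ,
\eeq
and reset $\lambda_2$ to $(1+\epsilon)\Lambda(\lambda_1)$. The draws that leave $\D$ have vanishing probability as $c_0\to\infty$, and we replace them by any admissible event with the same deviation. For each draw the dominant mode cancels the projection on $\mathcal T$, up to an error of norm $O(1/c_0)$.

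Subtract the fixed signal $c_0e^{\mu_1t}+\mathrm{c.c.}$ By dominated convergence, the data tend in total variation to white noise plus the component of the second mode orthogonal to $\mathcal T$. This component is linear in $a$, so the limiting model is a centered Gaussian.

We have $B_2((1+\epsilon)\mu_2)=-iQ\epsilon+O(\epsilon^2)$. The signal in the outputs with $n\ge2$ is thus $O(\epsilon^2)$, and the covariance of $z$ is $\mathbf 1+\Sigma$ for all $\epsilon$. To first order only the covariance of $v$ with $z$ changes. By Eq.~\eqref{eq:u} its derivative is the antisymmetric matrix $G$ with
\beq
G_{12}=\tfrac12\,Q\rho^2\sqrt{1-b^2}.
\eeq
The Fisher information of this Gaussian family is
\begin{align}
\mathrm{tr}\left[G(\mathbf 1+\Sigma)^{-1}G^T\right]
&=\frac{Q^2\rho^4(1-b^2)(\rho^2+2)}{(\rho^2+2)^2-b^2\rho^4}\nonumber\\
&\le\frac{Q^2\rho^4}{\rho^2+2}.
\end{align}
Since $\d\delta/\d\epsilon=1$ at $\epsilon=0$, this completes the proof. $\square$

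\begin{thebibliography}{99}

\bibitem{Dreyer} O. Dreyer \emph{et al.}, Class. Quantum Grav. \textbf{21}, 787 (2004), arXiv:gr-qc/0309007.

\bibitem{BCW} E. Berti, V. Cardoso, and C. M. Will, Phys. Rev. D \textbf{73}, 064030 (2006), arXiv:gr-qc/0512160.

\bibitem{Cabero} M. Cabero, J. Westerweck, C. D. Capano, S. Kumar, A. B. Nielsen, and B. Krishnan, ``The next decade of black hole spectroscopy,'' arXiv:1911.01361.

\bibitem{Ota} I. Ota and C. Chirenti, ``Black hole spectroscopy horizons for current and future gravitational wave detectors,'' arXiv:2108.01774.

\bibitem{Bhagwat} S. Bhagwat, C. Pacilio, P. Pani, and M. Mapelli, ``Landscape of stellar-mass black-hole spectroscopy with third-generation gravitational-wave detectors,'' arXiv:2304.02283.

\bibitem{Redondo} J. Redondo-Yuste, S. Yi, and E. Berti, ``The limits of black hole spectroscopy,'' arXiv:2612.29529.

\bibitem{GW250114} LIGO Scientific, Virgo, and KAGRA Collaborations, ``Black hole spectroscopy and tests of general relativity with GW250114,'' arXiv:2509.08099.

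\bibitem{Essick} R. Essick and D. E. Holz, ``When to sweat the small stuff: identifying the most informative events from ground-based gravitational-wave detectors,'' arXiv:2407.11693.

\bibitem{Yang} H. Yang \emph{et al.}, Phys. Rev. Lett. \textbf{118}, 161101 (2017), arXiv:1701.05808.

\bibitem{Brito} R. Brito, A. Buonanno, and V. Raymond, Phys. Rev. D \textbf{98}, 084038 (2018).

\bibitem{Meidam} J. Meidam \emph{et al.}, ``Testing the no-hair theorem with black hole ringdowns using TIGER,'' arXiv:1406.3201.

\bibitem{Isi} M. Isi, K. Chatziioannou, and W. M. Farr, Phys. Rev. Lett. \textbf{123}, 121101 (2019).

\bibitem{NeymanScott} J. Neyman and E. L. Scott, Econometrica \textbf{16}, 1 (1948).

\bibitem{Kyutoku} K. Kyutoku, ``Finite signal-to-noise ratio bias in parameter estimation for damped oscillations: cautionary remark about catalog-level black-hole spectroscopy,'' arXiv:2607.05486.

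\bibitem{Prony} E. Berti, V. Cardoso, J. A. Gonz\'alez, and U. Sperhake, Phys. Rev. D \textbf{75}, 124017 (2007), arXiv:gr-qc/0701086.

\bibitem{Nikias} C. K. Papadopoulos and C. L. Nikias, IEEE Trans. Acoust. Speech Signal Process. \textbf{38}, 1424 (1990).

\bibitem{Usevich} K. Usevich and I. Markovsky, ``Adjusted least squares fitting of algebraic hypersurfaces,'' arXiv:1412.2291.

\bibitem{Ma} S. Ma \emph{et al.}, ``Quasinormal-mode filters: a new approach to analyze the gravitational-wave ringdown of binary black-hole mergers,'' arXiv:2207.10870.

\bibitem{Bandeira} A. S. Bandeira, J. Niles-Weed, and P. Rigollet, ``Optimal rates of estimation for multi-reference alignment,'' Math. Stat. Learn. \textbf{2}, 25 (2020).

\bibitem{Schutz} B. F. Schutz, Class. Quantum Grav. \textbf{28}, 125023 (2011).

\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University Press, 1997), Chap.~5.

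\bibitem{Kautz} W. H. Kautz, IRE Trans. Circuit Theory \textbf{1}(3), 29 (1954).

\end{thebibliography}

\end{document}
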